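\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
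\newcommand{\DC}{\mathsf{DC}}
\newcommand{\THD}{\mathsf{THD}}
\newcommand{\Def}{\mathsf D_\omega}
\newcommand{\baire}{{}^\omega\omega}
\newcommand{\cantor}{{}^\omega 2}
\newcommand{\seq}{{}^{<\omega}\omega}
\newcommand{\bin}{{}^{<\omega}2}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lh}{\operatorname{lh}}

\begin{document}

\title[The Hurewicz dichotomy without an inaccessible cardinal]{The Hurewicz dichotomy for all sets of reals\\ without an inaccessible cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a Polish space satisfies the Hurewicz dichotomy if it is contained in a $K_\sigma$ set or contains a closed copy of the Baire space. We prove that if $\ZF$ is consistent, then so is $\ZF+\DC$ together with the statement that every set satisfies the Hurewicz dichotomy and has the Baire property. Stern claimed in 1985 that the dichotomy needs no inaccessible cardinal, but his argument was later found not to work, and Schlicht and Szir\'aki list the problem as open.

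More generally, we find a c.c.c.\ extension of $L$ in whose $L(\bR)$ the following hold for every subset $X$ of a Polish space.
\begin{enumerate}
\item For any coanalytic hereditary family of closed sets, either $X$ is covered by $\aleph_1$ many of its members, or some $G_\delta$ subset of $X$ is not covered by countably many of them.
\item For analytic $\sigma$-ideals of compact sets, $\aleph_1$ can be replaced by $\aleph_0$.
\end{enumerate}
This yields the open dihypergraph dichotomy with $\aleph_1$ colors for all sets and all analytic dihypergraphs. In contrast, we show that the analogue of the Hurewicz dichotomy for dominating sets has the consistency strength of an inaccessible cardinal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solovay used an inaccessible cardinal to build a model of $\ZF+\DC$ where every set of reals is Lebesgue measurable and has the Baire property and the perfect set property \cite{Solovay}. For each regularity property that holds in this model, one can ask whether the large cardinal is needed. It is needed for the perfect set property by a result of Specker \cite{Specker}. Shelah proved that it is needed for measurability, but not for the Baire property \cite{Shelah}.

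This paper settles the question for the \emph{Hurewicz dichotomy}, also known as \emph{$K_\sigma$-regularity}. For a subset $X$ of a Polish space $Y$, this is the following statement.
\begin{quotation}
$\THD_\omega(X)$: $X$ is covered by countably many compact subsets of $Y$, or else some closed subset of $Y$ that is homeomorphic to $\baire$ is contained in $X$.
\end{quotation}
For $Y=\baire$, it says that every set which is unbounded with respect to eventual domination has a superperfect subset. The dichotomy goes back to Hurewicz \cite{Hurewicz} and was proved for analytic sets by Kechris \cite{Kechris77} and Saint Raymond \cite{SaintRaymond}. Let $\Def$ denote the class of sets that are definable from a countable sequence of ordinals. After the L\'evy collapse of an inaccessible cardinal, the dichotomy holds for all sets in $\Def$. Schlicht and Szir\'aki obtain this as an instance of the open dihypergraph dichotomy \cite{SS}, and we follow their notation.

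Several nearby statements do need an inaccessible cardinal. This is the case for the Hurewicz dichotomy for $\mathbf\Pi^1_2$ sets together with the measurability of $\mathbf\Sigma^1_2$ sets, by work of Raisonnier \cite{Raisonnier} and Judah \cite{Judah}. It is also the case for the variant which asks that each set in $L(\bR)$ is itself $K_\sigma$ or has a relatively closed copy of $\baire$, by work of Tall, Todor\v cevi\'c and Tokg\"oz \cite{TTT}. Stern claimed that the Hurewicz dichotomy alone does not \cite[Theorem 2]{Stern}. As reported in \cite[Section 7]{SS}, Brendle observed that this argument fails, and the problem is listed there as open. We show that Stern's claim is true.

\begin{theorem}\label{thm:hurewicz}
If $\ZF$ is consistent, then so are the following theories.
\begin{enumerate}
\item $\ZFC+\omega_1=\omega_1^L+{}$``every subset of a Polish space in $\Def$ satisfies the Hurewicz dichotomy and has the Baire property''.
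\item $\ZF+\DC+{}$``every subset of a Polish space satisfies the Hurewicz dichotomy and has the Baire property''.
\end{enumerate}
\end{theorem}

Both properties are instances of a covering theorem. A family $\cC$ of closed sets is \emph{hereditary} if it is nonempty and contains all closed subsets of its members. We write $\cC_\sigma$ for the collection of sets that are covered by countably many members of $\cC$. A \emph{$\sigma$-ideal of compact sets} is a hereditary family of compact sets that contains each compact set which is a countable union of its members. The complexity of families of closed sets refers to the Effros Borel structure. The next theorem is our main result and is proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Assume $V=L$. There is a c.c.c.\ forcing such that the following hold in its generic extensions for every Polish space $Y$ and every $X\subseteq Y$ in $\Def$.
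\begin{enumerate}
\item\label{main1} If $\cC$ is a coanalytic hereditary family of closed subsets of $Y$, then either $X$ is covered by a sequence $\langle C_\xi:\xi<\omega_1\rangle\in L(\bR)$ of members of $\cC$, or $X$ has a $G_\delta$ subset that is not in $\cC_\sigma$.
\item\label{main2} If $\cK$ is an analytic $\sigma$-ideal of compact subsets of $Y$, then either $X\in\cK_\sigma$, or $X$ has a $G_\delta$ subset that is not in $\cK_\sigma$.
\end{enumerate}
\end{theorem}

For the nowhere dense subsets of the Cantor space, \ref{main2} is Shelah's theorem on the Baire property. For the sets with at most one point, \ref{main1} says that each set is well-orderable in $L(\bR)$ or has a perfect subset, as in a model of Truss \cite{Truss}. Without an inaccessible cardinal, one can neither replace $\omega_1$ by $\omega$ in \ref{main1} nor analytic by coanalytic in \ref{main2}; see Remark~\ref{rem:sharp}.

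The proof follows the general plan of Shelah \cite{Shelah} and Stern \cite{Stern}: the L\'evy collapse is replaced by a homogeneous c.c.c.\ algebra that is built from sweet forcings by amalgamation. We then have to add a tree of generic filters for the quotient over an intermediate model. In Solovay's model, one fixes a condition at each node of the tree, as in \cite{Feng,SS}. Forcing with finite trees of fixed conditions would collapse $\omega_1$. We therefore let the condition at a node be strengthened forever, subject to promises which keep the set of possible values of a given name large. The difficulty is to show that this forcing is sweet. The promises refer to the intermediate model, and sweetness need not pass to quotients \cite{RS06}. The key step is Lemma~\ref{lem:interior}. It replaces each promise by a stronger one that is preserved under small changes of the condition, and shows that this operation commutes with countable disjunctions. Section~\ref{sec:sweet} contains this lemma and short proofs of all facts about sweetness that we use.

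Section~\ref{sec:applications} derives Theorem~\ref{thm:hurewicz} and the following version of the open dihypergraph dichotomy of Carroy, Miller and Soukup \cite{CMS}. The terms are recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:odd}
The following holds in the model of Theorem~\ref{thm:hurewicz}\,{\upshape(2)}. Suppose that $2\le d\le\omega$, $H$ is an analytic box-open $d$-dihypergraph on a Polish space $Y$, and $X\subseteq Y$ is arbitrary. Then either $H\restr X$ has a coloring with $\aleph_1$ colors, or there is a continuous homomorphism from $\bH_{{}^\omega d}$ to $H\restr X$.
\end{theorem}

Spinas found an analogue of the Hurewicz dichotomy for dominating sets: every dominating analytic subset of $\baire$ contains the branches of a uniform superperfect tree \cite{Spinas}. Brendle, Hjorth and Spinas extended this to all projective sets in Solovay's model \cite{BHS}. We show in Section~\ref{sec:variants} that here the inaccessible cardinal cannot be removed.

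\begin{theorem}\label{thm:dominating}
The statement that every dominating projective subset of $\baire$ contains the branches of a uniform tree is equiconsistent over $\ZFC$ with the existence of an inaccessible cardinal.
\end{theorem}

Thus among the dichotomies for uncountable, unbounded and dominating sets, exactly the second one is consistent relative to $\ZFC$ alone.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For a finite sequence $t$, let $N_t$ denote the basic open set of its infinite extensions. The set of branches of a tree $T$ is $[T]$. Let $K(Y)$ denote the space of compact subsets of $Y$ with the Vietoris topology. For $K\in K(\cantor)$, let $T(K)=\{t\in\bin:N_t\cap K\neq\emptyset\}$. We say that $K$ is \emph{coded in} a model if $T(K)$ belongs to it. Eventual domination is denoted by $\le^*$. We take Polish spaces to be $G_\delta$ subspaces of the Hilbert cube, so that it makes sense to speak of their definable subsets.

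A \emph{$d$-dihypergraph} on $Y$ is a set $H$ of nonconstant elements of ${}^dY$. It is \emph{box-open} if it is open in the box topology and \emph{analytic} if it is analytic in the product topology. Let $H\restr X=H\cap{}^dX$. A set $X$ is \emph{$H$-independent} if $H\restr X=\emptyset$, and a \emph{coloring} is a function with independent fibers. A \emph{homomorphism} sends hyperedges to hyperedges coordinatewise. Finally, $\bH_{{}^\omega d}=\bigcup_{t\in{}^{<\omega}d}\prod_{i<d}N_{t\conc i}$.

\subsection{Families of closed sets}

We use the following results.

\begin{fact}\label{fact:analytic}
Suppose that $A$ is an analytic subset of a Polish space $Y$.
\begin{enumerate}
\item\label{f:hur} $A$ satisfies the Hurewicz dichotomy \cite{Kechris77,SaintRaymond}.
\item\label{f:sol} If $\cC$ is a family of closed subsets of $Y$ and $A\notin\cC_\sigma$, then $A$ has a $G_\delta$ subset that is not in $\cC_\sigma$ \cite{Solecki}.
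\item\label{f:cms} If $2\le d\le\omega$, $H$ is a box-open $d$-dihypergraph on $Y$ and $H\restr A$ has no countable coloring, then there is a continuous homomorphism from $\bH_{{}^\omega d}$ to $H\restr A$ \cite{CMS}.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{KLW}]\label{fact:klw}
Every analytic $\sigma$-ideal of compact subsets of $\cantor$ is a $G_\delta$ subset of $K(\cantor)$.
\end{fact}

\begin{definition}
A \emph{scheme} is a function $e$ from $\seq$ to the set of finite subsets of $\bin$. A set $T\subseteq\bin$ is \emph{$e$-large} if there is some $w\in\baire$ such that $e(w\restr m)\subseteq T$ for all $m$. We call $w$ a \emph{witness}.
\end{definition}

Supersets of $e$-large sets are $e$-large. Being $e$-large is a $\Sigma^1_1$ property of $e$ and $T$, so it is absolute between the models considered below.

\begin{lemma}\label{lem:scheme}
If $\cC\subsetneq K(\cantor)$ is coanalytic and hereditary, then there is a scheme $e$ such that for all $K\in K(\cantor)$, we have $K\notin\cC$ if and only if $T(K)$ is $e$-large.
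\end{lemma}

\begin{proof}
The set $\{T(K):K\notin\cC\}$ is nonempty and analytic, so it is the range of a continuous function $f:\baire\to\mathcal P(\bin)$. Let $e(\sigma)$ consist of those $t$ with $\lh(t)\le\lh(\sigma)$ that belong to $f(w)$ for all $w\in N_\sigma$. Then $f(w)=\bigcup_me(w\restr m)$ by continuity. Thus $T(K)$ is $e$-large if and only if $K$ has a closed subset that is not in $\cC$.
\end{proof}

\subsection{Forcing}

An \emph{algebra} is a complete Boolean algebra with $0\neq1$. A subalgebra is \emph{complete} if it is closed under arbitrary joins. A \emph{complete embedding} is an injective homomorphism that preserves arbitrary joins. We identify conditions of a poset with their images in its completion. If $\bA$ is a complete subalgebra of $\bB$, then the \emph{projection} $\pi:\bB\to\bA$ is given by $\pi(p)=\bigwedge\{a\in\bA:p\le a\}$. It preserves joins and satisfies $\pi(a\wedge p)=a\wedge\pi(p)$ for $a\in\bA$. Every $\bA$-generic filter that contains $\pi(p)$ extends, in a further generic extension, to a $\bB$-generic filter that contains $p$.

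If $\dot\bC$ is an $\bA$-name for an algebra, then $\bA*\dot\bC$ is the algebra of $\bA$-names for elements of $\dot\bC$ modulo forced equality. Its meets and joins are the names for the corresponding meets and joins, and we regard $\bA$ as a complete subalgebra of it.

\begin{fact}[\cite{Shelah}, see also \cite{JR}]\label{fact:amalgam}
Suppose that $h_i:\bA\to\bB_i$ are complete embeddings for $i<2$. Then there are an algebra $\bC$, the \emph{amalgam}, and complete embeddings $f_i:\bB_i\to\bC$ such that $f_0\circ h_0=f_1\circ h_1$ and the nonzero elements of the form $f_0(p_0)\wedge f_1(p_1)$ are dense in $\bC$.
\end{fact}

The amalgam is the completion of the poset of pairs $(p_0,p_1)$ whose projections to $\bA$ are compatible.

\section{Sweet algebras}\label{sec:sweet}

Sweetness is due to Shelah \cite{Shelah}, and Stern introduced a topological version \cite{Stern}. The next definition is essentially the iterable sweetness of Ros{\l}anowski and Shelah \cite[Definition 4.2.1]{RS04}, applied to a whole algebra. In this form, the preservation proofs need no coherence between the structures that witness sweetness of different algebras.

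\subsection{Convergence}

\begin{definition}\label{def:sweet}
Suppose that $\cF$ is a countable family of proper filters on an algebra $\bB$ with $\bigcup\cF=\bB\setminus\{0\}$. For $p\in\bB$ and a sequence $\langle u_k:k<\omega\rangle$ in $\bB$, write $u_k\to p$ if every $F\in\cF$ with $p\in F$ contains all but finitely many $u_k$. Write $u_k\nearrow p$ if in addition $u_0\le u_1\le\dots$. We call $\bB$ \emph{sweet} if $\cF$ can be chosen so that
\begin{equation}\label{eq:sweet}
u_k\to p\quad\text{implies}\quad\bigwedge_{j\ge k}u_j\nearrow p.
\end{equation}
\end{definition}

Note that $u_k\nearrow p$ does not require $u_k\le p$. We fix a witnessing family $\cF$ for each sweet algebra. We may assume that $\cF$ is closed under finite intersections, since this does not change the relation $\to$. For $p\neq0$, we can then fix members
\[F_0(p)\supseteq F_1(p)\supseteq\dots\]
of $\cF$ that contain $p$ such that each $F\in\cF$ with $p\in F$ includes some $F_n(p)$. In particular, if $n(k)\to\infty$ and $u_k\in F_{n(k)}(p)$ for almost all $k$, then $u_k\to p$.

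\begin{lemma}\label{lem:basic}
Suppose that $\bB$ is sweet.
\begin{enumerate}
\item\label{b:ccc} $\bB$ is c.c.c.\ and its complete subalgebras are sweet.
\item\label{b:below} If $u_k\to p$ and $q\le p$, then $u_k\to q$ and $u_k\wedge q\to q$.
\item\label{b:liminf} If $u_k\to p$, then $p\le\liminf_ku_k:=\bigvee_k\bigwedge_{j\ge k}u_j$.
\item\label{b:generated} There is a countable $D\subseteq\bB$ such that each $p\in\bB$ equals $\liminf_kd_k$ for some sequence in $D$. Hence $|\bB|\le2^{\aleph_0}$, and $V[G]=V[G\cap D]$ for every $\bB$-generic filter $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{b:ccc}, note that $\bB$ is $\sigma$-centered and that the traces of the filters in $\cF$ on a complete subalgebra witness its sweetness. \ref{b:below} holds since every filter containing $q$ contains $p$.

For \ref{b:liminf}, suppose that $q=p\wedge\neg\liminf_ku_k$ is nonzero and take $F\in\cF$ with $q\in F$. Then $p\in F$, so $\bigwedge_{j\ge k}u_j\in F$ for some $k$. But this element is disjoint from $q$.

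For \ref{b:generated}, enumerate $\cF$. Call $p$ and $p'$ \emph{$k$-equivalent} if they belong to the same filters among the first $k$, and so do $\neg p$ and $\neg p'$. There are finitely many classes for each $k$. Let $D$ be a countable set that meets all of them. Given $p$, choose $d_k\in D$ that is $k$-equivalent to $p$. Then $d_k\to p$ and $\neg d_k\to\neg p$. By \ref{b:liminf}, we have $p\le\liminf_kd_k$ and $\neg p\le\liminf_k\neg d_k\le\neg\liminf_kd_k$.
\end{proof}

\begin{definition}
A map $f$ from a sweet algebra to an algebra is \emph{semicontinuous} if it is monotone and $u_k\nearrow p$ implies $f(p)\le\bigvee_kf(u_k)$.
\end{definition}

Complete embeddings are semicontinuous by Lemma~\ref{lem:basic}\,\ref{b:liminf}.

\subsection{Preservation of sweetness}

\begin{lemma}\label{lem:generation}
Suppose that $\bC$ is an algebra and $I$ is countable. For $i\in I$, suppose that $\bB_i$ is sweet and $f_i:\bB_i\to\bC$ is semicontinuous and preserves $0$ and binary meets. For finite nonempty $J\subseteq I$ and $\bar p\in\prod_{i\in J}\bB_i$, write $f(\bar p)=\bigwedge_{i\in J}f_i(p_i)$. If the nonzero elements of this form are dense in $\bC$, then $\bC$ is sweet.
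\end{lemma}

\begin{proof}
Let $\cF_i$ be the witnessing family of $\bB_i$. For $\bar F\in\prod_{i\in J}\cF_i$, let
\[\langle\bar F\rangle=\{c\in\bC:c\ge f(\bar q)\text{ for some }\bar q\in\textstyle\prod_{i\in J}F_i\}.\]
This is a filter, possibly improper. We show that the countable family $\cF$ of all proper filters of this form is as required. If all $p_i$ are nonzero, write $\bar F_n(\bar p)=\langle F_n(p_i):i\in J\rangle$.

\begin{claim*}
Suppose that for each $n$, almost all $u_k$ belong to $\langle\bar F_n(\bar p)\rangle$. Then there are tuples $\bar v^k\in\prod_{i\in J}\bB_i$ such that $v^k_i\nearrow p_i$ for all $i\in J$ and $f(\bar v^k)\le\bigwedge_{j\ge k}u_j$ for all $k$.
\end{claim*}

\begin{proof}
Choose $k_0$ and $n(k)\to\infty$ with $u_k\in\langle\bar F_{n(k)}(\bar p)\rangle$ for all $k\ge k_0$. For these $k$, pick $q_i^k\in F_{n(k)}(p_i)$ with $f(\bar q^k)\le u_k$. Let $q^k_i=0$ for $k<k_0$. Then $q_i^k\to p_i$, and $v_i^k=\bigwedge_{j\ge k}q_i^j$ is as required by \eqref{eq:sweet}.
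\end{proof}

We first show that each nonzero $f(\bar p)$ lies in a member of $\cF$. Otherwise all filters $\langle\bar F_n(\bar p)\rangle$ are improper, so the claim applies to $u_k=0$. Since $J$ is finite and the sequences are increasing, semicontinuity yields the contradiction
\[f(\bar p)\le\bigwedge_{i\in J}\bigvee_kf_i(v_i^k)=\bigvee_kf(\bar v^k)=0.\]
Hence $\bigcup\cF=\bC\setminus\{0\}$.

To verify \eqref{eq:sweet}, suppose that $u_k\to c$ and $c\in\langle\bar F\rangle\in\cF$. Take $\bar p\in\prod_{i\in J}F_i$ with $f(\bar p)\le c$. Each $\langle\bar F_n(\bar p)\rangle$ is either improper or a member of $\cF$ that contains $c$, so the claim applies. For large $k$, we have $v_i^k\in F_i$ for all $i\in J$, and therefore $\bigwedge_{j\ge k}u_j\in\langle\bar F\rangle$.
\end{proof}

Applying the lemma to the canonical complete embeddings, we obtain:

\begin{corollary}\label{cor:preservation}
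Sweetness is preserved by amalgams, by completions of finite support products of countably many factors, and by completions of unions of countable chains in which each algebra is a complete subalgebra of the later ones.
\end{corollary}

\begin{lemma}\label{lem:iteration}
If $\bA$ is sweet and forces that $\dot\bC$ is sweet, then $\bA*\dot\bC$ is sweet.
\end{lemma}

\begin{proof}
Let $\cF$ be the witnessing family of $\bA$, and let $\langle\dot E_n:n<\omega\rangle$ be forced to enumerate one for $\dot\bC$. For $F\in\cF$, the set
\[F*\dot E_n=\{c\in\bA*\dot\bC:\bv{c\in\dot E_n}\in F\}\]
is a proper filter. These filters cover the nonzero elements, since $\bv{c\neq0}=\bigvee_n\bv{c\in\dot E_n}$.

Suppose that $u_k\to c$ with respect to these filters. Let $a_n=\bv{c\in\dot E_n}$ and $a_{n,k}=\bv{u_k\in\dot E_n}$. For each $n$, we have $a_{n,k}\to a_n$ in $\bA$ and hence $a_n\le\liminf_ka_{n,k}$. Thus it is forced that $u_k\to c$ in $\dot\bC$. So $a_n$ forces that the meet of some tail of the sequence is in $\dot E_n$. Since $\dot E_n$ is closed under finite meets, it follows that for all $k$,
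\[a_n\wedge\bigwedge_{j\ge k}a_{n,j}\le\bv{\textstyle\bigwedge_{j\ge k}u_j\in\dot E_n}.\]
If $c\in F*\dot E_n$, then $a_n\in F$, and the left side is in $F$ for large $k$ by \eqref{eq:sweet} for $\bA$. Hence $\bigwedge_{j\ge k}u_j\in F*\dot E_n$ for large $k$.
\end{proof}

\subsection{Covering compact sets}

The next forcing is a version of Shelah's universal meager forcing \cite{Shelah} and of the tree forcings in \cite[Section 2]{RS06}. A $G_\delta$ set is interpreted in extensions by means of a fixed code.

\begin{lemma}\label{lem:amoeba}
Suppose that $\cK$ is a $G_\delta$ $\sigma$-ideal of compact subsets of $\cantor$. There is a sweet algebra $\bC_\cK$ that adds members $K_0,K_1,\dots$ of $\cK$ such that each member of $\cK$ coded in the ground model is a subset of some $K_n$.
\end{lemma}

\begin{proof}
Let $\bP$ consist of all pairs $(K,U)$ where $K\in\cK$, $U$ is clopen and $K\subseteq U$. Let $(K',U')\le(K,U)$ if $K\subseteq K'$ and $U'\subseteq U$. For clopen sets $W\subseteq U$, let $F_{U,W}$ consist of those elements of the completion of $\bP$ that lie above some $(K,U)$ with $K\subseteq W$. These are proper filters, since $\cK$ is closed under finite unions, and they cover the nonzero elements.

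Suppose that $u_k\to p$ and $p\in F_{U,W}$. Take $(K,U)\le p$ with $K\subseteq W$, and clopen sets $W\supseteq W_0\supseteq W_1\supseteq\dots$ with intersection $K$. Then $p\in F_{U,W_n}$ for all $n$. So there are $k_0$, $n(k)\to\infty$ and conditions $(L_k,U)\le u_k$ with $L_k\subseteq W_{n(k)}$ for $k\ge k_0$. The set $L=K\cup\bigcup_{k\ge k_0}L_k$ is compact and therefore in $\cK$. The condition $(L,U)$ shows that $\bigwedge_{k\ge k_0}u_k\in F_{U,W}$. Hence the completion of $\bP$ is sweet.

Given a $\bP$-generic filter, let $K_*$ be the intersection of the second coordinates of its conditions. It includes all their first coordinates. Write $\cK=\bigcap_m\mathcal O_m$ with each $\mathcal O_m$ open. Given $(K,U)$ and $m$, take decreasing clopen sets $W_n\subseteq U$ with intersection $K$. The compact sets $K(W_n)$ decrease to the set of closed subsets of $K$, which is contained in $\mathcal O_m$. So $K(W_n)\subseteq\mathcal O_m$ for some $n$. This inclusion is absolute, so $(K,W_n)$ forces $K_*\in\mathcal O_m$. Hence $K_*\in\cK$.

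Let $\bC_\cK$ be the completion of the finite support product of $\omega$ copies of $\bP$, and let $K_n$ be the set added by the $n$th copy. This is as required by Corollary~\ref{cor:preservation} and density.
\end{proof}

\subsection{Interiors of monotone maps}

Suppose that $\bB$ is sweet, $\bA$ is a c.c.c.\ algebra and $\rho:\bB\to\bA$ is monotone. We think of $\rho(p)$ as the truth value of the statement that $p$ keeps a certain promise. The \emph{interior} of $\rho$ is the map
\[\rho^\circ(p)=\bigwedge\Big\{\bigvee_k\rho(u_k):u_k\nearrow p\Big\}.\]

\begin{lemma}\label{lem:interior}
Suppose that $\rho,\rho_0,\rho_1,\ldots:\bB\to\bA$ are monotone.
\begin{enumerate}
\item\label{i:semi} $\rho^\circ\le\rho$ and $\rho^\circ$ is semicontinuous.
\item\label{i:join} If $\rho=\bigvee_n\rho_n$ pointwise, then $\rho^\circ=\bigvee_n\rho_n^\circ$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
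Say that a sequence $w_k\nearrow p$ \emph{computes} $\rho^\circ(p)$ if $\rho^\circ(p)=\bigvee_k\rho(w_k)$.

\begin{claim*}
For any $p$ and any countably many monotone maps, there is a single sequence $w_k\nearrow p$ that computes the values of all their interiors at $p$.
\end{claim*}

\begin{proof}
If $p=0$, let $w_k=0$. Suppose that $p\neq0$. Since $\bA$ is c.c.c., each of the infima in question equals the infimum over countably many sequences. Let $\langle\bar u^m:m<\omega\rangle$ list all sequences obtained in this way, each of them infinitely often. Pick a term $v_m$ of $\bar u^m$ in $F_m(p)$. Then $v_m\to p$, so $w_k=\bigwedge_{m\ge k}v_m$ satisfies $w_k\nearrow p$ by \eqref{eq:sweet}. Because of the repetitions, each $w_k$ lies below some term of each $\bar u^m$. Hence $\bigvee_k\tau(w_k)\le\bigvee_k\tau(u^m_k)$ for all $m$ and all monotone maps $\tau$.
\end{proof}

For \ref{i:join}, take a sequence that computes $\rho^\circ(p)$ and all $\rho^\circ_n(p)$. Then
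\[\rho^\circ(p)=\bigvee_k\bigvee_n\rho_n(w_k)=\bigvee_n\rho_n^\circ(p).\]

For \ref{i:semi}, constant sequences show that $\rho^\circ\le\rho$. Moreover, $\rho^\circ$ is monotone by Lemma~\ref{lem:basic}\,\ref{b:below}. Suppose that $u_m\nearrow p$. By monotonicity, we may assume $p\neq0$. By passing to a subsequence, we may assume $u_m\in F_m(p)$. Take a sequence that computes $\rho^\circ(u_m)$. Since $u_m\in F_m(p)\in\cF$, this sequence has a term $v_m\in F_m(p)$, and $\rho(v_m)\le\rho^\circ(u_m)$. Again $w_k=\bigwedge_{m\ge k}v_m$ satisfies $w_k\nearrow p$. Therefore
\[\rho^\circ(p)\le\bigvee_k\rho(w_k)\le\bigvee_k\rho(v_k)\le\bigvee_k\rho^\circ(u_k).\qedhere\]
\end{proof}

\section{The covering dichotomy for definable sets}\label{sec:main}

The proof of Theorem~\ref{thm:main} has three steps. We first show that a sweet forcing adds a tree of filters along which a given name takes a large set of values. We then build a homogeneous algebra that absorbs these forcings. Finally, we evaluate the name along a comeager set of branches of the tree.

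\subsection{Trees of filters}

\begin{proposition}\label{prop:tree}
Suppose that $\bB$ is sweet and $\bA$ is a complete subalgebra with projection $\pi$. Let $\dot e$ be an $\bA$-name for a scheme and $\dot x$ a $\bB$-name for an element of $\cantor$. Suppose that $q\in\bB$ forces that
\begin{equation}\label{eq:avoid}
\text{every tree $T\in V[\dot G\cap\bA]$ with $\dot x\in[T]$ is $\dot e$-large.}
\end{equation}
Then $\bA$ is a complete subalgebra of a sweet algebra $\bC$ with the following property. If $J$ is $\bC$-generic over $V$ and $g=J\cap\bA$ contains $\pi(q)$, then there is a system $\langle\Phi_s:s\in\seq\rangle\in V[J]$ of proper filters on $\bB$ such that for all $s\in\seq$:
\begin{enumerate}
\item\label{t:mono} $q\in\Phi_s$, $\Phi_s\cap\bA\subseteq g$ and $\Phi_s\subseteq\Phi_{s\conc n}$ for all $n$.
\item\label{t:dense} For every dense subset $D\in V$ of $\bB$, there is some $n$ with $\Phi_{s\conc n}\cap D\neq\emptyset$.
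\item\label{t:large} The set $\{t\in\bin:\exists n\ \bv{t\subseteq\dot x}\in\Phi_{s\conc n}\}$ is $\dot e^g$-large.
\end{enumerate}
\end{proposition}

\begin{proof}
For $p\in\bB$, let $\dot T_p$ be the $\bA$-name for a subtree of $\bin$ with
\[\bv{t\in\dot T_p}=\pi(p\wedge\bv{t\subseteq\dot x}).\]
This is the tree of possible values for $\dot x$ below $p$ in the quotient forcing. For $\sigma\in\seq$, define $\rho_\sigma:\bB\to\bA$ by
\[\rho_\sigma(p)=\pi(p)\wedge\bv{\dot T_p\text{ is $\dot e$-large with a witness that extends }\sigma}.\]
These maps are monotone and $\rho_\sigma=\bigvee_n\rho_{\sigma\conc n}$. By Lemma~\ref{lem:interior}, each $\rho_\sigma^\circ$ is semicontinuous, $\rho_\sigma^\circ\le\rho_\sigma\le\pi$ and
\begin{equation}\label{eq:split}
\rho^\circ_\sigma=\bigvee_n\rho^\circ_{\sigma\conc n}.
\end{equation}

\begin{claim*}
$\rho_\emptyset^\circ(p)=\pi(p)$ for all $p\le q$.
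\end{claim*}

\begin{proof}
Let $g$ be an $\bA$-generic filter containing $\pi(p)$, and extend it to a $\bB$-generic filter $G$ containing $p$. Then $\dot x^G$ is a branch of $\dot T_p^g$. By \eqref{eq:avoid} and absoluteness, this tree is $\dot e^g$-large in $V[g]$. Thus $\rho_\emptyset(p)=\pi(p)$ for all $p\le q$. If $u_k\nearrow p$, then $p=\bigvee_k(u_k\wedge p)$ by Lemma~\ref{lem:basic}\,\ref{b:liminf}. Therefore
\[\bigvee_k\rho_\emptyset(u_k)\ge\bigvee_k\rho_\emptyset(u_k\wedge p)=\bigvee_k\pi(u_k\wedge p)=\pi(p).\qedhere\]
\end{proof}

Let $\bQ$ consist of all $r=(a,S,\langle p_s,\sigma_s:s\in S\rangle)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $a\in\bA\setminus\{0\}$, and $S$ is a finite, possibly empty, subtree of $\seq$.
\item $p_s\in\bB$, and $p_{s'}\le p_s\le q$ whenever $s\subseteq s'$ are in $S$.
\item $\sigma_s\in\seq$ and $a\le\rho^\circ_{\sigma_s}(p_s)$ for all $s\in S$.
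\end{enumerate}
Let $r'\le r$ if $a'\le a$, $S'\supseteq S$, and $p'_s\le p_s$ and $\sigma'_s\supseteq\sigma_s$ for all $s\in S$. Let $\bC$ be the completion of $\bQ$. The first coordinate of a condition can be replaced by any smaller nonzero element. Hence $a\mapsto(a,\emptyset,\emptyset)$ induces a complete embedding, and we identify $\bA$ with its image.

\begin{claim*}
$\bC$ is sweet.
\end{claim*}

\begin{proof}
For $s,\sigma\in\seq$ and $p\in\bB$, let $O_{s,\sigma}(p)$ be the set of conditions with $s\in S$, $\sigma_s\supseteq\sigma$ and $p_s\le p$. This set is closed under extensions. Let $f_{s,\sigma}(p)$ be its join in $\bC$. We apply Lemma~\ref{lem:generation} to the maps $f_{s,\sigma}:\bB\to\bC$ together with the inclusion of the sweet algebra $\bA$.

Since every condition satisfies $a\le\pi(p_s)$, we have $f_{s,\sigma}(0)=0$. Since $O_{s,\sigma}(p)\cap O_{s,\sigma}(p')=O_{s,\sigma}(p\wedge p')$, the map $f_{s,\sigma}$ preserves binary meets. Moreover, each condition $r$ satisfies
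\[r=a\wedge\bigwedge_{s\in S}f_{s,\sigma_s}(p_s)\]
in $\bC$, since its extensions are exactly the conditions that lie in all sets $O_{s,\sigma_s}(p_s)$ for $s\in S$ and have first coordinate below $a$. This gives the density requirement.

It remains to show that $f_{s,\sigma}$ is semicontinuous. Suppose that $u_k\nearrow p$ and $r\in O_{s,\sigma}(p)$. It suffices to find an extension of $r$ in some $O_{s,\sigma}(u_k)$. Let $R=\{s'\in S:s\subseteq s'\}$. For each $s'\in R$, we have $p_{s'}\le p$ and hence $p_{s'}\wedge u_k\nearrow p_{s'}$. Since $R$ is finite and the interiors are semicontinuous,
\[a\le\bigwedge_{s'\in R}\bigvee_k\rho^\circ_{\sigma_{s'}}(p_{s'}\wedge u_k)=\bigvee_k\bigwedge_{s'\in R}\rho^\circ_{\sigma_{s'}}(p_{s'}\wedge u_k).\]
Choose $k$ such that $a'=a\wedge\bigwedge_{s'\in R}\rho^\circ_{\sigma_{s'}}(p_{s'}\wedge u_k)$ is nonzero. We obtain the required extension by replacing $a$ with $a'$ and $p_{s'}$ with $p_{s'}\wedge u_k$ for all $s'\in R$.
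\end{proof}

We record two ways to extend a condition $r$.
\begin{enumerate}[label=(\Alph*)]
\item\label{e:node} Suppose that $s\in S$, $s\conc n\notin S$ and $0\neq p\le a\wedge p_s$. We can replace $a$ by $\pi(p)$ and add the node $s\conc n$ with label $(p,\emptyset)$, by the first claim. Note that $a\wedge p_s\neq0$, as $a\le\pi(p_s)$. In the same way, we can add the root if $S=\emptyset$ and $a\le\pi(q)$.
\item\label{e:witness} If $s\in S$, then we can properly extend $\sigma_s$ after shrinking $a$, by \eqref{eq:split}.
\end{enumerate}

Suppose that $J$ is generic and $\pi(q)\in g=J\cap\bA$. By \ref{e:node} and induction on its length, each $s\in\seq$ occurs in a condition in $J$. Let $\Phi_s$ be the upward closure of the set of labels $p_s$ of conditions in $J$. Let $w_s$ be the union of the labels $\sigma_s$ of these conditions. Then $\Phi_s$ is a proper filter, and $w_s\in\baire$ by \ref{e:witness}.

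If $r\in J$ and $s\in S$, then $a\in g$ and $a\le\pi(p_s)$. So $\pi(p)\in g$ for all $p\in\Phi_s$, and thus $\Phi_s\cap\bA\subseteq g$. The rest of \ref{t:mono} follows from (b). Moreover, \ref{t:dense} follows from \ref{e:node} by choosing $p\in D$.

We claim that $w_s$ is a witness for \ref{t:large}. Fix $m$, $t$ and a condition $r$ with $s\in S$ and $\lh(\sigma_s)\ge m$. After shrinking $a$, it decides whether $t\in\dot e(\sigma_s\restr m)$. Suppose that it forces this statement. Since $a\le\rho_{\sigma_s}(p_s)$, it then forces $t\in\dot T_{p_s}$. This means that $a\le\pi(p_s\wedge\bv{t\subseteq\dot x})$. So we can apply \ref{e:node} to $p=a\wedge p_s\wedge\bv{t\subseteq\dot x}$. By genericity, for every $t\in\dot e^g(w_s\restr m)$ there is some $n$ with $\bv{t\subseteq\dot x}\in\Phi_{s\conc n}$.
\end{proof}

\subsection{A homogeneous algebra}

We assume $V=L$ in the rest of this section. The following construction is that of \cite[Section 7]{Shelah} with additional requirements.

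We build a chain $\langle\bB_\alpha:\alpha<\omega_1\rangle$ of sweet algebras, each a complete subalgebra of the later ones. Let $\bB_0=\{0,1\}$. At limit stages, take the completion of the union. We arrange that the following hold for all $\beta<\omega_1$.
\begin{enumerate}[label=(R\arabic*)]
\item\label{r:hom} Every complete embedding of a complete subalgebra of $\bB_\beta$ into $\bB_\beta$ extends to a complete embedding of $\bB_\beta$ into some $\bB_\gamma$.
\item\label{r:tree} Suppose that $\alpha\le\beta$ and $\dot e,\dot x,q$ are as in Proposition~\ref{prop:tree} for $\bA=\bB_\alpha$ and $\bB=\bB_\beta$. Then the resulting algebra $\bC$ has a complete embedding into some $\bB_\gamma$ that is the identity on $\bB_\alpha$.
\item\label{r:amoeba} Suppose that $\dot\bC$ is a $\bB_\beta$-name either for the four element algebra, or for $\bC_\cK$ where $\cK$ is given by a name for a code of a $G_\delta$ $\sigma$-ideal of compact subsets of $\cantor$. Then $\bB_\beta*\dot\bC$ has a complete embedding into some $\bB_\gamma$ that is the identity on $\bB_\beta$.
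\end{enumerate}

Each instance asks us to extend a complete embedding $h:\bA\to\bB_\beta$ to an algebra $\bC$ that has $\bA$ as a complete subalgebra. This algebra is sweet by Proposition~\ref{prop:tree} and Lemmas~\ref{lem:iteration} and~\ref{lem:amoeba}. We can do this at any stage $\gamma\ge\beta$ by letting $\bB_{\gamma+1}$ be the amalgam of $\bB_\gamma$ and $\bC$ over $\bA$. All stages are sweet by Corollary~\ref{cor:preservation}.

By Lemma~\ref{lem:basic}, $\bB_\beta$ has size at most $\aleph_1$, its complete subalgebras are countably generated, and complete embeddings between them are determined by countably many values. Names for reals are also given by countably many Boolean values. So there are at most $\aleph_1$ instances for each $\beta$, and the usual bookkeeping meets all of them.

Let $\bB_{\omega_1}=\bigcup_{\alpha<\omega_1}\bB_\alpha$. Since we took direct limits throughout, it is c.c.c.\ \cite{ST}. It follows that it is complete and that each $\bB_\alpha$ is a complete subalgebra. Fix a $\bB_{\omega_1}$-generic filter $G$ over $V$ and let $G_\alpha=G\cap\bB_\alpha$. Every countable sequence of ordinals in $V[G]$ has a $\bB_\alpha$-name for some $\alpha<\omega_1$.

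\begin{lemma}\label{lem:auto}
For $\beta<\omega_1$, every complete embedding $h:\bB_\beta\to\bB_{\omega_1}$ extends to an automorphism of $\bB_{\omega_1}$.
\end{lemma}

\begin{proof}
A \emph{partial isomorphism} is an isomorphism between complete subalgebras of some $\bB_\gamma$ with $\gamma<\omega_1$. Since $\bB_\beta$ is countably generated, $h$ is one. By \ref{r:hom}, any partial isomorphism can be extended so that its domain includes any given $\bB_\xi$. The same holds for its range by passing to the inverse. Alternating these steps $\omega$ times, we can extend any partial isomorphism to an automorphism of $\bigcup_{\xi<\delta}\bB_\xi$ for arbitrarily large limit ordinals $\delta<\omega_1$, and hence to an automorphism of its completion $\bB_\delta$.

We thus obtain an increasing chain of automorphisms $h_i\supseteq h$ of algebras $\bB_{\delta_i}$ for a strictly increasing continuous sequence $\langle\delta_i:i<\omega_1\rangle$. At limit stages, we take the union and extend it to the completion. The union of this chain is as required.
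\end{proof}

The next lemma takes the place of Solovay's lemma on quotients of the L\'evy collapse.

\begin{lemma}\label{lem:quotient}
Suppose that $\beta<\omega_1$ and $\Phi\in V[G]$ is $\bB_\beta$-generic over $V$. Then there is a $\bB_{\omega_1}$-generic filter $G'$ over $V$ with $G'\cap\bB_\beta=\Phi$ and $V[G']=V[G]$.
\end{lemma}

\begin{proof}
Take a name $\dot\Phi$ for $\Phi$ and some $b\in G$ which forces that $\dot\Phi$ is $\bB_\beta$-generic over $V$. By \ref{r:amoeba}, there is some $c\in\bB_{\omega_1}$ such that both $c$ and $\neg c$ are compatible with all nonzero elements of $\bB_\beta$. By shrinking $b$ below one of them, we may assume that $\neg b$ is compatible with all nonzero elements of $\bB_\beta$. The map
\[h(p)=(b\wedge\bv{\check p\in\dot\Phi})\vee(\neg b\wedge p)\]
from $\bB_\beta$ to $\bB_{\omega_1}$ preserves complements and arbitrary joins, and it is injective by the choice of $b$. Extend it to an automorphism $\bar h$ and let $G'=\bar h^{-1}(G)$.
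\end{proof}

\begin{lemma}\label{lem:cover}
In $V[G]$, suppose that $\cK$ is a $G_\delta$ $\sigma$-ideal of compact subsets of $\cantor$ and $\alpha<\omega_1$. Then the union of all members of $\cK$ coded in $V[G_\alpha]$ is in $\cK_\sigma$. In particular, the intersection of all dense open subsets of $\baire$ with codes in $V[G_\alpha]$ contains a dense $G_\delta$ set.
\end{lemma}

\begin{proof}
By increasing $\alpha$, we may assume that $\cK$ has a code in $V[G_\alpha]$. This code defines a $\sigma$-ideal of compact sets in $V[G_\alpha]$ by $\Pi^1_1$ absoluteness. Now apply \ref{r:amoeba} and Lemma~\ref{lem:amoeba}. For the last statement, let $\cK$ consist of the nowhere dense compact sets and identify $\baire$ with the set of elements of $\cantor$ that take the value $1$ infinitely often.
\end{proof}

\subsection{Construction of analytic subsets}

\begin{lemma}\label{lem:main}
In $V[G]$, suppose that $X\subseteq\cantor$ is in $\Def$ and $\cC\subseteq K(\cantor)$ is coanalytic and hereditary. Then either there is some $\alpha<\omega_1$ such that $X$ is covered by the members of $\cC$ coded in $V[G_\alpha]$, or $X$ has an analytic subset that is not in $\cC_\sigma$.
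\end{lemma}

\begin{proof}
Suppose that the first option fails. Then $\cC\neq K(\cantor)$, so there is a scheme $e$ for $\cC$ as in Lemma~\ref{lem:scheme}. Write $X=\{x:\varphi(x,y)\}$, where $y$ is a countable sequence of ordinals. Take $\alpha<\omega_1$ and $\bB_\alpha$-names $\dot e$ for a scheme and $\dot y$ with $\dot e^G=e$ and $\dot y^G=y$.

Some $x\in X$ lies in no member of $\cC$ that is coded in $V[G_\alpha]$. If $T\in V[G_\alpha]$ is a subtree of $\bin$ with $x\in[T]$, then $[T]$ is coded in $V[G_\alpha]$ by K\"onig's lemma. So $[T]\notin\cC$, and hence $T$ is $e$-large. Take $\beta\ge\alpha$, a $\bB_\beta$-name $\dot x$ for an element of $\cantor$ with $\dot x^G=x$ and some $q\in G_\beta$ such that
\begin{equation}\label{eq:forces}
q\Vdash_{\bB_{\omega_1}}\varphi(\dot x,\dot y)
\end{equation}
and $q$ forces \eqref{eq:avoid} for $\bA=\bB_\alpha$ and $\bB=\bB_\beta$. The projection of $q$ to $\bB_\alpha$ is in $G_\alpha$. By \ref{r:tree}, some $V[G_\gamma]$ contains a system $\langle\Phi_s:s\in\seq\rangle$ of filters on $\bB_\beta$ as in Proposition~\ref{prop:tree} for $g=G_\alpha$.

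For $z\in\baire$, let $\Phi_z=\bigcup_n\Phi_{z\restr n}$. For each dense subset $D\in V$ of $\bB_\beta$, the set of $z$ with $\Phi_z\cap D\neq\emptyset$ is dense and open by Proposition~\ref{prop:tree}\,\ref{t:dense}, and it has a code in $V[G_\gamma]$. By Lemma~\ref{lem:cover}, there is a dense $G_\delta$ set $Z\subseteq\baire$ in $V[G]$ such that $\Phi_z$ is $\bB_\beta$-generic over $V$ for all $z\in Z$. Define
\[f:Z\to\cantor,\qquad f(z)=\dot x^{\Phi_z}.\]
This function is continuous, since $t\subseteq f(z)$ holds if and only if $\bv{t\subseteq\dot x}\in\Phi_{z\restr n}$ for some $n$. So $f(Z)$ is analytic.

To see that $f(Z)\subseteq X$, let $z\in Z$. By Proposition~\ref{prop:tree}\,\ref{t:mono}, we have $q\in\Phi_z$ and $\Phi_z\cap\bB_\alpha\subseteq G_\alpha$. The latter is an equality, since both sides are ultrafilters on $\bB_\alpha$. Take $G'$ for $\Phi_z$ as in Lemma~\ref{lem:quotient}. Then $\dot x^{G'}=f(z)$ and $\dot y^{G'}=y$. By \eqref{eq:forces}, $\varphi(f(z),y)$ holds in $V[G']=V[G]$.

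Finally, suppose that $f(Z)\in\cC_\sigma$. By the Baire category theorem in $Z$, there are $K\in\cC$ and $s\in\seq$ with $f(Z\cap N_s)\subseteq K$. If $\bv{t\subseteq\dot x}\in\Phi_{s\conc n}$, then $t\subseteq f(z)$ for any $z$ in the nonempty set $Z\cap N_{s\conc n}$, and thus $t\in T(K)$. Hence $T(K)$ is $e$-large by Proposition~\ref{prop:tree}\,\ref{t:large}. This contradicts $K\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work in $V[G]$. Fix a continuous surjection $\psi$ from $\cantor$ onto the Hilbert cube and let $X'=\psi^{-1}(X)$. Then $X'\in\Def$. By Fact~\ref{fact:analytic}\,\ref{f:sol}, it suffices to find analytic subsets instead of $G_\delta$ subsets.

For \ref{main1}, let $\cC'=\{K\in K(\cantor):\psi(K)\cap Y\in\cC\}$. This family is hereditary. It is coanalytic, since $K\notin\cC'$ holds if and only if there is a closed subset $C\notin\cC$ of $Y$ with $C\subseteq\psi(K)$, and the last inclusion is a Borel relation. If $C\in\cC$, then the preimage under $\psi$ of its closure in the Hilbert cube is in $\cC'$. Thus a set $A\subseteq X'$ is in $\cC'_\sigma$ if and only if $\psi(A)\in\cC_\sigma$.

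Apply Lemma~\ref{lem:main} to $X'$ and $\cC'$. In the second case, the image of the analytic set under $\psi$ is as required. In the first case, $X$ is covered by the sets $\psi(K)\cap Y$ for $K\in\cC'$ coded in some $V[G_\alpha]$. By Lemma~\ref{lem:basic}\,\ref{b:generated}, we have $V[G_\alpha]=L[r]$ for some real $r$. So $L(\bR)$ contains an enumeration of these sets of length $\omega_1$, possibly with repetitions.

For \ref{main2}, let $\cK'=\{K\in K(\cantor):\psi(K)\in\cK\}$. This is an analytic $\sigma$-ideal of compact sets. It is $G_\delta$ by Fact~\ref{fact:klw}, so Lemma~\ref{lem:main} applies to it. Again, a set $A$ is in $\cK'_\sigma$ if and only if $\psi(A)\in\cK_\sigma$. The second case is as before. In the first case, $X'\in\cK'_\sigma$ by Lemma~\ref{lem:cover}, and hence $X\in\cK_\sigma$.
\end{proof}

\section{Applications}\label{sec:applications}

Let $V[G]$ be the model of Theorem~\ref{thm:main}. It satisfies $\omega_1=\omega_1^L$, and its $L(\bR)$ satisfies $\ZF+\DC$. Every subset of a Polish space in $L(\bR)$ belongs to $\Def$ in $V[G]$. The witnesses in Theorem~\ref{thm:main} are in $L(\bR)$, so both parts of the theorem hold there for all sets.

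\subsection{The Hurewicz dichotomy and the Baire property}

\begin{proof}[Proof of Theorem~\ref{thm:hurewicz}]
In $V[G]$, let $X\in\Def$ be a subset of a Polish space $Y$. Apply Theorem~\ref{thm:main}\,\ref{main2} to $\cK=K(Y)$. If $X$ is not contained in a $K_\sigma$ subset of $Y$, then the same holds for some $G_\delta$ subset of $X$. The latter contains a closed subset of $Y$ homeomorphic to $\baire$ by Fact~\ref{fact:analytic}\,\ref{f:hur}.

For the Baire property, it suffices to consider $Y=\cantor$. Let $U$ be the union of all basic open sets in which $X$ is comeager. Then $U\setminus X$ is meager. If $X\setminus U$ were not meager, it would have a nonmeager $G_\delta$ subset by Theorem~\ref{thm:main}\,\ref{main2} for the nowhere dense compact sets. Then $X\setminus U$ would be comeager in some basic open set, contradicting the definition of $U$.

This proves (1). Since all witnesses are coded by reals, $L(\bR)$ is a model of (2).
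\end{proof}

Other examples for Theorem~\ref{thm:main}\,\ref{main2} are the $G_\delta$ $\sigma$-ideals of compact null sets of a finite Borel measure and of compact sets of dimension at most zero. For instance, in $L(\bR)$ a subset of $[0,1]$ is contained in an $F_\sigma$ Lebesgue null set as soon as all its $G_\delta$ subsets are.

\begin{remark}\label{rem:sharp}
The countable compact subsets of $\cantor$ form a coanalytic $\sigma$-ideal of compact sets. For this family, the conclusion of Theorem~\ref{thm:main}\,\ref{main2} is the perfect set property of $X$. If this holds for all coanalytic sets, then $\omega_1$ is inaccessible in $L$ \cite[Theorem 25.38]{Jech}. So an inaccessible cardinal is needed both for the version of \ref{main1} with countable covers and for the version of \ref{main2} for coanalytic $\sigma$-ideals. For the same reason, the perfect set property fails for a coanalytic set in the models of Theorem~\ref{thm:hurewicz}.
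\end{remark}

\subsection{The open dihypergraph dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $\cC$ be the hereditary family of $H$-independent closed subsets of $Y$. A closed set $C$ is not in $\cC$ if and only if some element of $H$ has all its coordinates in $C$. So $\cC$ is coanalytic, and Theorem~\ref{thm:main}\,\ref{main1} applies. If $X$ is covered by $\langle C_\xi:\xi<\omega_1\rangle$, color each $x\in X$ by the least $\xi$ with $x\in C_\xi$. Otherwise, $X$ has a $G_\delta$ subset $A\notin\cC_\sigma$. Since $H$ is box-open, closures of $H$-independent sets are $H$-independent. Hence $H\restr A$ has no countable coloring, and Fact~\ref{fact:analytic}\,\ref{f:cms} provides the homomorphism.
\end{proof}

\section{A variant for dominating sets}\label{sec:variants}

A set $X\subseteq\baire$ is \emph{dominating} if for every $y\in\baire$, there is some $x\in X$ with $y\le^*x$.

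\begin{definition}[\cite{Spinas}]
A nonempty subtree $T$ of $\seq$ is \emph{uniform} if the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every node has either one or infinitely many direct successors. Nodes of the second kind are called \emph{splitting}.
\item Every node extends to a splitting node.
\item For each splitting node $s$, all minimal splitting nodes that properly extend $s$ have the same length.
\end{enumerate}
\end{definition}

\begin{theorem}[$\ZF+\DC$]\label{thm:uniform}
Suppose that $\omega_1^{L[r]}=\omega_1$ for some real $r$. Then there is a dominating set $X\subseteq\baire$ in $\mathbf\Sigma^1_2\cup\mathbf\Pi^1_2$ such that $[T]\not\subseteq X$ for all uniform trees $T$.
\end{theorem}

\begin{proof}
Suppose first that $\baire\cap L[a]$ is dominating for some real $a$. By recursion along the canonical well-order of $L[a]$, we obtain a $\Sigma^1_2(a)$ set $X$ that is cofinal in $\baire\cap L[a]$ and linearly ordered by $\le^*$. Then $X$ is dominating. But every uniform tree has two $\le^*$-incomparable branches. To build them, extend one of two given nodes to a splitting node $s$, extend the other one beyond length $\lh(s)$, and choose a successor of $s$ with a larger value at $\lh(s)$. Then switch roles and repeat.

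Now suppose that $\baire\cap L[a]$ is not dominating for any real $a$. If $x\in\baire$ takes odd values infinitely often, let
\[g_x(n)=\lfloor x(n)/2\rfloor,\qquad z_x(n)=\min\{m\ge n:x(m)\text{ is odd}\}.\]
Let $X$ consist of all such $x$ with $z_x\not\le^*h$ for every $h\in\baire\cap L[r,g_x]$. This set is $\Pi^1_2(r)$.

\begin{claim*}
$X$ is dominating.
\end{claim*}

\begin{proof}
Given $g\in\baire$, take a strictly increasing $y\in\baire$ that is not eventually dominated by any element of $L[r,g]$. Let $x(n)=2g(n)+1$ if $n$ is in the range of $y$ and $x(n)=2g(n)$ otherwise. Then $g_x=g\le x$. If $x\notin X$, then $z_x\le h$ everywhere for some increasing $h\in L[r,g]$. So $y(k+1)\le h(y(k)+1)$ for all $k$, which yields a bound for $y$ in $L[r,g]$.
\end{proof}

Towards a contradiction, suppose that $T$ is uniform and $[T]\subseteq X$. Since no branch of $T$ is eventually even, we can define
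\[\rk(s)=\sup\{\rk(s\conc n)+1:s\conc n\in T,\ n\text{ is even}\}\]
for $s\in T$. Let $\delta<\omega_1$ be larger than all these ranks. As $\delta<\omega_1^{L[r]}$, there is an injection $c:\delta\to\omega$ in $L[r]$.

We build a branch $x$ of $T$ with consecutive splitting nodes $s_0\subsetneq s_1\subsetneq\dots$ of lengths $l_0<l_1<\dots$. By uniformity, $l_{k+1}$ is determined by $s_k$. So we can choose $x(l_k)$ so large that $g=g_x$ satisfies
\[g(l_k)\ge\max\{l_{k+1},c(\rk(s_k))\}.\]

For each $n$, let $W_n$ be the set of sequences $\langle(m_i,\xi_i):i\le j\rangle$ in $\omega\times\delta$ such that $m_0\le n$, $c(\xi_i)\le g(m_i)$ for $i\le j$, $m_{i+1}\le g(m_i)$ for $i<j$, and $\xi_{i+1}<\xi_i$ for $1\le i<j$. Together with the empty sequence, these form a finitely branching tree without infinite branches. So $W_n$ is finite. Let $h(n)$ be the supremum of the values $g(m_i)$ for all entries of sequences in $W_n$. Then $h\in\baire\cap L[r,g]$.

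Suppose that $n\ge l_0$. Take $k$ with $l_k\le n<l_{k+1}$, and let $j$ be maximal with $l_{k+j}\le z_x(n)$. Since $x$ is even on the interval $[l_{k+1},l_{k+j})$, the ranks of $s_{k+1},\dots,s_{k+j}$ are strictly decreasing. Hence $\langle(l_{k+i},\rk(s_{k+i})):i\le j\rangle\in W_n$, and
\[z_x(n)<l_{k+j+1}\le g(l_{k+j})\le h(n).\]
Thus $z_x\le^*h$, contradicting $x\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dominating}]
The statement holds after the L\'evy collapse of an inaccessible cardinal by \cite{BHS}. Conversely, it implies $\omega_1^{L[r]}<\omega_1$ for all reals $r$ by Theorem~\ref{thm:uniform}. Hence $\omega_1$ is inaccessible in $L$.
\end{proof}

\section{Outlook}

Our results concern the {\bf countable setting} only. The corresponding questions for generalized Baire spaces ${}^\kappa\kappa$ are asked in \cite[Section 7]{SS}, and we do not answer them. The proof of Proposition~\ref{prop:tree} uses finite conditions. Its direct analogue for uncountable $\kappa$ is not evidently ${<}\kappa$-closed, since a promise might be lost at the limit of a decreasing sequence.

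\begin{problem}[Schlicht--Szir\'aki]
Suppose that $\kappa=\kappa^{<\kappa}$ is uncountable. Does the Hurewicz dichotomy for all subsets of ${}^\kappa\kappa$ that are definable from a $\kappa$-sequence of ordinals need an inaccessible cardinal?
\end{problem}

The Hurewicz dichotomy, the Baire property and the perfect set property are all instances of the open dihypergraph dichotomy with countably many colors \cite{SS}. The first two are consistent relative to $\ZFC$, while the third is not. We ask for a {\bf classification}.

\begin{problem}
For which Borel box-open dihypergraphs $H$ on $\baire$ is it consistent relative to $\ZFC$ that for all $X\in\Def$, either $H\restr X$ has a countable coloring or there is a continuous homomorphism from $\bH_{\baire}$ to $H\restr X$?
\end{problem}

\end{document}
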